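\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Range and fluctuations of the square-root law]{Range and fluctuations of the square-root law for real polynomial singularities}
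\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\psi:S^m\to\R^k$ be a Kostlan map of degree $d$, let $W\subseteq J^r(S^m,\R^k)$ be semialgebraic and let $Z_d=(j^r\psi)^{-1}(W)$. For $W$ closed and intrinsic, Lerario and Stecconi proved the square-root law $\E b(Z_d)=\Theta(d^{m/2})$ for the total Betti number.

We drop both hypotheses and determine exactly when the law holds. For every semialgebraic $W$, either $\E b(Z_d)\sim c\,d^{m/2}$ with $c>0$, or $\E b(Z_d)=O(d^{m/2-\delta})$ with $\delta>0$, and the codimension of the ``boundary at infinity'' of $W$ decides between the two cases. For intrinsic $W$ we obtain
\[\E b_i(Z_d)=c_i\,d^{\frac m2}+O\big(d^{\frac m2-\frac13+o(1)}\big).\]

We then study fluctuations, again for arbitrary $W$. Every Betti number whose mean has order $d^{m/2}$ has variance of order $d^{m/2}$. We prove a central limit theorem with a polynomial rate for $b_0$, $b_{m-1}$ and the Euler characteristic in every dimension, and for all the Betti numbers when $m\le3$.
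\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the topology of the random sets
\[Z_d=(j^r\psi)^{-1}(W)\subseteq S^m.\]
Here $W\subseteq J^r(S^m,\R^k)$ is a fixed semialgebraic set and $\psi$ is a \emph{Kostlan map} of degree $d$, that is, the restriction to the sphere of $\sum_{|\alpha|=d}\binom d\alpha^{1/2}\xi_\alpha x^\alpha$, with $\xi_\alpha$ independent standard Gaussian vectors in $\R^k$. Such a set is called a \emph{singularity} of $\psi$. Zero sets, critical points, folds and cusps are all of this form. We write $b_i$ for the Betti numbers with real coefficients, $b=\sum b_i$ and $\chi=\sum(-1)^ib_i$.

Lerario and Stecconi \cite[Theorem 3]{LS} proved the \emph{generalized square-root law}
\begin{equation}\label{eq:LS}
\E b(Z_d)=\Theta(d^{\frac m2})
\end{equation}
when $W$ is closed, intrinsic (invariant under changes of coordinates), and of codimension between $1$ and $m$. Their theorem leads to two questions.

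(1) What is the \emph{range} of the law? Conditions involving the metric of the sphere are not intrinsic, and \eqref{eq:LS} holds for some of them and fails for others.

(2) What lies \emph{beyond the order of magnitude}? One would like an asymptotic formula for the mean with an error term, and the size and shape of the fluctuations around it.

\subsection{The boundary at infinity and the range of the square-root law}
Let $E$ be the space of polynomial maps $\R^m\to\R^k$ of degree at most $r$. We denote by $t_yf\in E$ the Taylor polynomial of $f(y+\cdot)$ at the origin, and we let dilations act on $E$ by $\delta_\e p(u)=p(\e u)$. Over a chart with domain $Y\subseteq\R^m$, the jet space is $Y\times E$. The set $W$ is \emph{intrinsic} if it equals $Y\times V$ in every chart, for one and the same $V\subseteq E$.

\begin{defi}\label{def:visible}
Let $\de W$ be the topological boundary of $W$ in the jet space. The \emph{boundary at infinity} of $W$ over $y\in Y$ is
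\[\Gamma_y=\big\{\lim_{j\to\infty}\delta_{\e_j}p_j\ :\ (y_j,p_j)\in\de W,\ y_j\to y,\ \e_j\to0^+\big\}\subseteq E.\]
We call $W$ \emph{visible} if $\operatorname{codim}_E\Gamma_y\le m$ for all $y$ in some nonempty open subset of the sphere.\footnote{The empty set has infinite codimension. A change of chart acts on $\Gamma_y$ only through its differential, so the codimension does not depend on the chart.}
\end{defi}

\begin{thm}\label{thm:range}
Let $W\subseteq J^r(S^m,\R^k)$ be any semialgebraic set. The limits
\[c_i(W)=\lim_{d\to\infty}d^{-\frac m2}\,\E b_i(Z_d)\]
exist and are finite. Moreover:
\begin{enumerate}
\item If $W$ is visible, then $c_0(W)+c_{m-1}(W)>0$. If in addition $W$ has empty interior, then $c_0(W)>0$.
\item If $W$ is not visible, then $\E b(Z_d)=O(d^{\frac m2-\delta})$ for some $\delta=\delta(W)>0$.
\end{enumerate}
In particular, \eqref{eq:LS} holds if and only if $W$ is visible.
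\end{thm}

In case (2) every rational exponent in $(0,\frac m2)$ occurs (Example \ref{ex:exponents}). For intrinsic sets the criterion is simpler, and we can estimate the error.

\begin{thm}\label{thm:error}
Let $W$ be semialgebraic and intrinsic. Then, for every $i$ and every $\kappa>0$,
\[\E b_i(Z_d)=c_i(W)\,d^{\frac m2}+O\big(d^{\frac m2-\frac13+\kappa}\big),\]
and $W$ is visible if and only if both $W$ and its complement have codimension at most $m$.
\end{thm}

For zero sets, the square-root law goes back to Kostlan and to Shub and Smale \cite{ShSm} in dimension zero, and to Gayet and Welschinger \cite{GW1,GW2} in general. The existence of the limit for $b_0$ is due to Nazarov and Sodin \cite{NS16} for hypersurfaces and to Lin \cite{Lin} in higher codimension. Wigman \cite{Wigman} and Lin treat the higher Betti numbers of the small components, and leave the global limit open because of possible giant components. For intrinsic singularities consisting of points, an asymptotic formula is given in \cite[Section 3.3]{LS}.

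\subsection{Fluctuations and the central limit theorem}
For $I\subseteq\{0,\dots,m\}$ put $b_I=\sum_{i\in I}b_i$ and $c_I=\sum_{i\in I}c_i$. The fluctuations obey a second square-root law.

\begin{thm}\label{thm:fluct}
Let $W$ be any semialgebraic set and let $1\le p<\infty$. Then $\|b_I(Z_d)-\E b_I(Z_d)\|_{L^p}=O(d^{m/4})$, and if $c_I(W)>0$ then
\[\|b_I(Z_d)-\E b_I(Z_d)\|_{L^p}=\Theta(d^{\frac m4}).\]
In particular, $\Var b(Z_d)=\Theta(d^{m/2})$ whenever \eqref{eq:LS} holds.
\end{thm}

\begin{thm}\label{thm:clt}
Let $W$ be any semialgebraic set. Let $F_d$ be a fixed linear combination of $\chi(Z_d)$, $b_0(Z_d)$, $b_{m-1}(Z_d)$, $b_m(Z_d)$ and of numbers of components of $Z_d$ with homeomorphism type in prescribed classes. Let $d\to\infty$ with fixed parity.\footnote{The parity enters through the identity $\psi(-x)=(-1)^d\psi(x)$.} Then $d^{-m/2}\Var F_d$ has a finite limit $\sigma^2$, and
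\[d^{-\frac m4}(F_d-\E F_d)\Rightarrow N(0,\sigma^2).\]
If $\sigma>0$, the Wasserstein distance from $(F_d-\E F_d)/\sqrt{\Var F_d}$ to $N(0,1)$ is $O(d^{-1/13})$.
\end{thm}

\begin{cor}\label{cor:clt}
Suppose that $c_I(W)>0$ and that one of the following holds: $I\subseteq\{0,m-1\}$; or $m\le3$; or $Z_d$ almost surely has dimension at most one; or $Z_d$ is almost surely a closed surface. Then $b_I(Z_d)$, centered and divided by its standard deviation, is at Wasserstein distance $O(d^{-1/13})$ from $N(0,1)$.
\end{cor}

Indeed, in each of these cases $b_I$ is one of the combinations in Theorem \ref{thm:clt} (for a closed surface, $b_2$ counts the orientable components), and $\sigma>0$ by Theorem \ref{thm:fluct}.

Central limit theorems for local quantities, such as the volume of the zero set and the number of critical points, are proved in great generality by Ancona, Gass, Letendre and Stecconi \cite{AGLS}. For nonlocal quantities, the results we know of concern level and excursion sets of a single function. Nazarov and Sodin \cite{NS20} bound the variance of the number of nodal domains on $S^2$ from below by a small power. For stationary fields on Euclidean boxes, Beliaev, McAuley and Muirhead \cite{BMM} prove a central limit theorem for the number of components, and Hirsch and Lachi\`eze-Rey \cite{HLR} prove one for Betti numbers under a percolation hypothesis. McAuley \cite{McA} obtains rates assuming that arm probabilities decay. No hypothesis on percolation is needed here.

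\begin{remark}
We do not prove a central limit theorem for $b_1,\dots,b_{m-2}$ of a general singularity when $m\ge4$, and we do not know whether it holds. For these Betti numbers Theorem \ref{thm:fluct} gives the order of the fluctuations only. We do not claim that the exponents $\frac13$ and $\frac1{13}$ are optimal.
\end{remark}

\begin{remark}
The proofs adapt several known ideas. We cut the sphere into cubes of side about $d^{-1/2}$ and use the Mayer--Vietoris sequence, as is done for random complexes in \cite{YSA}. In each cube we use a quantitative Bulinskaya lemma, as in \cite{NS16}, and approximation by polynomials of low degree, as in \cite{BKL,DL,LS2}. The positivity in Theorem \ref{thm:range} is a barrier argument \cite{GW1,LS,NS16}. Deterministic shifts of the field are used to bound a variance from below in \cite{BMM}. The main step towards Theorem \ref{thm:clt} is Proposition \ref{prop:large}, which shows that large components contribute little to the variance. It uses an exploration martingale in the manner of Aizenman, Kesten and Newman \cite{AKN} and Hutchcroft \cite{Hut}, applied here to the component count itself.
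\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:det} contains the deterministic tools, and Section \ref{sec:kostlan} the local properties of Kostlan maps. Theorems \ref{thm:range}, \ref{thm:error}, \ref{thm:fluct} and \ref{thm:clt} are proved in Sections \ref{sec:range}, \ref{sec:error}, \ref{sec:fluct} and \ref{sec:clt} respectively. Appendix 1 gives examples. Throughout, $d$ is large. The positive constants $c,C$ may depend on $W$ and on exponents that have been fixed, but not on $d$ or on the cube under consideration.

\section{Discriminants, cubes and the boundary at infinity}\label{sec:det}

\subsection{Semialgebraic tools}
We use freely the basic facts of semialgebraic geometry \cite{BCR}: Whitney stratifications, triangulations, semialgebraic choice, Hardt's triviality theorem, and the inequality $\dim(\overline A\setminus A)<\dim A$. By Hardt's theorem, if $A\subseteq\R^m\times\R^e$ is semialgebraic, then for almost every $y\in\R^m$ the fiber of $\overline A$ over $y$ is the closure of the fiber of $A$. We also need two quantitative results.
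\begin{itemize}
\item[(S1)] A subset of $\R^m$ defined by a Boolean combination of sign conditions on $s$ polynomials of degree less than $\nu$ has total Betti number at most $O(s^2\nu)^m$ \cite{GV}.
\item[(S2)] Let $A$ vary in a semialgebraic family of subsets of $\R^e$ of codimension at least $l$. For $K\ge1$, the points of norm at most $K$ within distance $t$ of $A$ form a set of volume at most $CK^et^l$, with $C$ depending only on the family \cite[Chapter 5]{YC}.
\end{itemize}

\begin{lemma}\label{lem:generic}
Let $T$ be a semialgebraic manifold and let $\theta:T\times(0,1)\to\R^e$ be semialgebraic.
\begin{enumerate}
\item If $\theta$ takes finitely many values, then almost every $z\in T$ has a neighborhood $U$ such that $\theta$ is constant on $U\times(0,\e_0)$ for some $\e_0>0$.
\item If $\theta_0(z)=\lim_{\e\to0}\theta(z,\e)$ exists for all $z$, then $\theta$ extends continuously to $U\times[0,\e_0)$ for some nonempty open set $U$ and some $\e_0>0$.
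\end{enumerate}
\end{lemma}
\begin{proof}
The discontinuity set of $\theta$ has dimension at most $\dim T$, so its closure meets $T\times\{0\}$ in a set of smaller dimension. This proves (1). In (2), the same observation lets us assume that $\theta$ and $\theta_0$ are continuous. Applying (1) to the indicators of the sets $\{|\theta-\theta_0|<1/j\}$, we see that the extension is continuous at $(z,0)$ for almost every $z$. The set of such $z$ is semialgebraic, hence has interior points.
\end{proof}

Let $\cP_\nu$ be the space of polynomial maps $\R^m\to\R^k$ of degree at most $\nu$.

\begin{lemma}\label{lem:two}
Let $\Sigma\subseteq J^s(\R^m,\R^k)$ be semialgebraic, of codimension at most $m$. Then the set of $p\in\cP_{2s+1}$ such that $j^sp$ meets $\Sigma$ has interior points.
\end{lemma}
\begin{proof}
We may assume that $\Sigma$ is a manifold. Evaluation of jets is a submersion, so $\{(u,p):j^s_up\in\Sigma\}$ is a nonempty manifold of dimension at least $\dim\cP_{2s+1}$. Suppose that its projection to $\cP_{2s+1}$ is nowhere submersive. The rank theorem, at a point of maximal rank, gives two points $(u,p)$ and $(u',p)$, with $u\ne u'$, at which the differential has the same image $L\ne\cP_{2s+1}$. Then $L$ contains the maps with zero $s$-jet at $u$ and those with zero $s$-jet at $u'$. These two subspaces span $\cP_{2s+1}$: if $\ell$ is affine with $\ell(u')=0\ne\ell(u)$, the maps $\ell^{s+1}q$, $q\in\cP_s$, realize every $s$-jet at $u$. This is a contradiction.
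\end{proof}

\subsection{Cubes and stability}\label{sec:cubes}
Fix a semialgebraic Whitney stratification $\mathscr S$ of $J^r(S^m,\R^k)$ in which $W$ is a union of strata. Take a rotated copy of $[-1,1]^{m+1}$. For each facet $Y\cong[-1,1]^m$, radial projection of its affine hull is a chart $\phi:\R^m\to S^m$. We use opposite charts for opposite facets. Put
\[\e=1/\lceil\sqrt d\,\rceil,\]
subdivide each facet into cubes of side $\e$, and project to the sphere. Let $\cQ$ be the resulting set of closed \emph{cubes}, and let $N=\#\cQ=\Theta(d^{m/2})$. By parametric transversality we can choose the rotation so that, for all $d$, the projection of each stratum to $S^m$ is transverse to every open face of every cube.

In the rescaled chart $\phi_y(u)=\phi(y+\e u)$, the set $W$ becomes
\[W_{y,\e}=\{(u,\delta_\e p):(y+\e u,p)\in W\}\subseteq J^r(\R^m,\R^k),\]
and similarly for the strata. Let $\Sigma_{y,\e}$ be the set of jets $j^{r+1}_ug$, with $u\in[0,1]^m$, such that the restriction of $j^rg$ to the open face containing $u$ is not transverse at $u$ to one of the rescaled strata. The sets $W_{y,\e}$ and $\Sigma_{y,\e}$ form semialgebraic families with real parameters $(y,\e)$.

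Let $Q=\phi_y([0,1]^m)$ be a cube. By our choice of rotation and parametric transversality, almost every $g\in\cP_{2r+3}$ has jets avoiding $\Sigma_{y,\e}$. Lemma \ref{lem:two} therefore gives
\begin{equation}\label{eq:codim}
\operatorname{codim}\Sigma_{y,\e}\ge m+1.
\end{equation}
For a smooth map $f$, write $Z(f)=(j^rf)^{-1}(W)$ and $Z_A=Z\cap A$. Let $\|f\|_Q$ be the maximum over $[0,1]^m$ of the Euclidean norm of the vector of derivatives of $f\circ\phi_y$ of order at most $r+1$. Using the same coordinates on the jet space, define
\[\tau_Q(f)=1\wedge\inf_{u\in[0,1]^m}\dist\big(j^{r+1}_u(f\circ\phi_y),\Sigma_{y,\e}\big),\qquad
\beta_Q(f)=1+\sum_{\sigma}\big(b(Z(f)_\sigma)+b(\sigma\setminus Z(f))\big),\]
where $\sigma$ runs over the closed faces of $Q$, including $Q$. Note that $|\tau_Q(f)-\tau_Q(g)|\le\|f-g\|_Q$. Finally, put
\[\cD(f,g)=\{Q\in\cQ:\|f-g\|_Q\ge\tau_Q(f)\}.\]
Two subsets of a union of cubes $A$ have the same \emph{type} if a homeomorphism of $A$ that preserves every face takes one to the other.

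\begin{lemma}\label{lem:isotopy}
If $A$ is a union of cubes not in $\cD(f,g)$, then $Z(f)_A$ and $Z(g)_A$ have the same type.
\end{lemma}
\begin{proof}
For $t$ in an open interval $I\supset[0,1]$, the map $f_t=(1-t)f+tg$ has $\tau_Q(f_t)>0$ for all $Q\subseteq A$. Hence the sets $\{(x,t):x\in\sigma,\ j^r_xf_t\in S\}$, with $\sigma$ an open face and $S\in\mathscr S$, form a Whitney stratification of $A\times I$. The projection to $I$ is proper and is submersive on each stratum. Thom's first isotopy lemma \cite[Chapter II]{GWPL} gives a trivialization that preserves the strata.
\end{proof}

In particular, on a box in one chart, any $f$ with all $\tau_Q(f)>0$ gives the same type as a polynomial. Every set $Z$ below is thus semialgebraic or has the type of a semialgebraic set. Excision and the Mayer--Vietoris sequence are therefore valid for its intersections with subcomplexes, by triangulation, whether or not $Z$ is closed.

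\begin{lemma}\label{lem:MV}
Let $Z=Z(f)$ and let $A,A'$ be subcomplexes.
\begin{enumerate}
\item $|b_I(Z_{A\cup A'})-b_I(Z_A)-b_I(Z_{A'})|\le b(Z_{A\cap A'})$.
\item If $A'\subseteq A$, then $|b_I(Z_A)-b_I(Z_{A'})|\le C\sum\beta_Q$, the sum being over any family of cubes that covers $A\setminus A'$.
\item If $B_j\subseteq A$ are boxes made of cubes, with disjoint interiors, then $|b_I(Z_A)-\sum_jb_I(Z_{B_j})|\le C\sum\beta_Q$, the sum being over any family of cubes that covers $G=A\setminus\bigcup_j\operatorname{int}B_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Point (1) follows from the Mayer--Vietoris sequence. Attaching faces in order of increasing dimension gives $b(Z_A,Z_{A'})\le\sum b(Z_\sigma,Z_{\de\sigma})$, summed over the faces of $A$ not in $A'$. By induction on the dimension, $b(Z_\sigma,Z_{\de\sigma})\le C\beta_Q$ for $\sigma\subseteq Q$. This proves (2). For (3), use $H_*(Z_A,Z_G)=\bigoplus_jH_*(Z_{B_j},Z_{\de B_j})$, and bound $b(Z_G)$ and $b(Z_{\de B_j})$ by (2).
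\end{proof}

\begin{defi}
Let $A$ be a union of cubes. A functional $F$ is \emph{tame on $A$} if
\[|F(f)-F(g)|\le C\sum_{Q\subseteq A,\ Q\in\cD(f,g)}\big(\beta_Q(f)+\beta_Q(g)\big).\]
The \emph{support} of a set $K\subseteq S^m$ is the family of cubes that meet it, and $|K|$ is their number.
\end{defi}

\begin{lemma}\label{lem:tame}
The functional $b_I(Z(f)_A)$ is tame on $A$. So is $\sum_Kw(K)$, summed over the components of $Z(f)$, provided that $|w|\le1$, that $w(K)$ depends only on the homeomorphism type and the support of $K$, and that $w(K)=0$ unless the support lies in $A$. The same holds for the components of the complement. The constant depends only on $m$.
\end{lemma}
\begin{proof}
Let $A'$ be the union of the cubes of $A$ not in $\cD(f,g)$. The first claim follows from Lemmas \ref{lem:isotopy} and \ref{lem:MV}(2). The components of $Z$ with support in $A'$ are exactly the components of $Z_{A'}$ with support in $A'$. By Lemma \ref{lem:isotopy} they contribute equally for $f$ and for $g$. Any other component of nonzero weight meets a cube $Q\subseteq A$ of $\cD(f,g)$, and at most $\beta_Q$ components meet $Q$.
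\end{proof}

\begin{remark}\label{rem:flat}
All of this applies equally to the unit lattice cubes of $\R^m$ and to the members of a semialgebraic family of Whitney stratified subsets of $J^r(\R^m,\R^k)$, as long as the projections of the strata are transverse to the faces. The constants, including those in Lemma \ref{lem:local} below, depend only on the family.
\end{remark}

\subsection{The boundary at infinity}
Fix a facet $Y$ and let $\Gamma=\{(y,z):z\in\Gamma_y\}$. This set is closed and semialgebraic, and its fibers are invariant under dilations. Moreover, $\Gamma\times\{0\}$ lies in the frontier of $\{(y,\delta_\e p,\e):(y,p)\in\de W,\ \e>0\}$. Hence $\dim\Gamma\le\dim\de W<m+\dim E$, and $\Gamma_y$ is nowhere dense for almost every $y$.

\begin{lemma}\label{lem:trivial}
Let $p\in E\setminus\Gamma_{y_0}$, let $B\subset\R^m$ be a compact box, and let $f_0=\delta_\lambda p$ with $\lambda>0$ small enough. There is $\eta>0$ such that, for each $(y,\e)$ close to $(y_0,0)$, the tube $\{(u,z):u\in B,\ |z-t_uf_0|\le\eta\}$ is either contained in $W_{y,\e}$ or disjoint from it.
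\end{lemma}
\begin{proof}
For small $\lambda$ we have $t_uf_0=\delta_\lambda t_{\lambda u}p\notin\Gamma_{y_0}$ for all $u\in B$, so a thin tube avoids $B\times\Gamma_{y_0}$. By compactness and Definition \ref{def:visible}, it avoids $\de W_{y,\e}$ for $(y,\e)$ close to $(y_0,0)$. The tube is connected, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:barrier}
Let $W$ be visible and let $B=[-2,2]^m$. There are an interior point $y_0$ of a facet and a smooth map $f_1:\R^m\to\R^k$ with the following property. If $(y,\e)$ is close to $(y_0,0)$ and $g$ is $\mathcal C^r$-close to $f_1$ on $B$, then $(j^rg)^{-1}(W_{y,\e})$ or its complement meets $B$ and misses $\de B$. If $W$ has empty interior, the first of the two sets does so.
\end{lemma}
\begin{proof}
By visibility, for some facet the set $\Gamma$ contains a semialgebraic manifold $T$ of codimension at most $m$ that submerses onto an open subset of $\operatorname{int}Y$. Write $W^+=W$ and let $W^-$ be its complement, so that $\de W\subseteq\overline{W^\pm}$. Since closures commute with generic fibers, we can shrink $T$ so that $\liminf_{\e\to0}\dist(z,\delta_\e W^\pm_y)=0$ for all $(y,z)\in T$. This distance is semialgebraic in $\e$, so the lower limit is a limit. Choose semialgebraic maps
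\[\theta^\pm(y,z,\e)\in\delta_\e W^\pm_y,\qquad\lim_{\e\to0}\theta^\pm(y,z,\e)=z.\]
By Lemma \ref{lem:generic}(2), after shrinking $T$ again, they are continuous on $T\times[0,\e_0)$.

Take $y_0$ in the projection of $T$ with $\Gamma_{y_0}\ne E$. By Lemma \ref{lem:two} and parametric transversality, there is a polynomial map $f$ such that $u\mapsto t_uf$ meets the fiber $T_{y_0}$ transversely at some point. After a translation this happens at $u=0$. Parametrize $T$ near $(y_0,t_0f)$ as $(y,z(y,s))$, with $z(y_0,0)=t_0f$. Let $f_0$ be given by Lemma \ref{lem:trivial}, and let $f_1$ equal $f$ near $0$ and $f_0$ outside $[-1,1]^m$.

The map $(u,s)\mapsto t_uf_1-z(y_0,s)$ vanishes at the origin and is a submersion there. Near the origin, the continuous maps
\[(u,s)\mapsto t_ug-\theta^\pm\big(y+\e u,\,z(y+\e u,s),\,\e\big)\]
are uniformly close to it, so they have zeros by Brouwer's theorem. Hence $j^rg$ meets both $W_{y,\e}$ and its complement over $B$. Over $\de B$ it stays in the tube of Lemma \ref{lem:trivial}, so it meets only one of them. If $W$ has empty interior, the tube cannot be contained in $W_{y,\e}$.
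\end{proof}

\section{Random singularities}

\subsection{Local properties of Kostlan maps}\label{sec:kostlan}
Let $q_y$ be the round metric at $y$ in the chart $\phi$. Let $X_y:\R^m\to\R^k$ be the centered Gaussian field whose components are independent, with covariance $e^{-q_y(u-v)/2}$. Up to a linear change of variables, this is the stationary Bargmann--Fock field. It is entire, its law has full support in $\mathcal C^\infty$, and its jets of every order are nondegenerate. The components of $\psi$ have covariance $(x\cdot x')^d$, and $d\e^2\to1$. So the covariance of $\psi\circ\phi_{y'}$ converges to that of $X_y$ with all derivatives, and
\begin{equation}\label{eq:conv}
\psi\circ\phi_{y'}\Rightarrow X_y\quad\text{in }\mathcal C^\infty(\R^m,\R^k),\qquad\text{as }y'\to y,\ d\to\infty.
\end{equation}
See \cite[Section 3.2]{LS} for these facts.

For nonzero $z,z'\in\C^{m+1}$, let
\[\rho(z,z')=\sqrt d\,\arccos\frac{|z\cdot\overline{z'}|}{|z||z'|}\]
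be the rescaled Fubini--Study distance. We apply it to cubes through their centers. Antipodal cubes are at distance zero, adjacent cubes are at distance at most $C$, and a ball of radius $t$ contains at most $C(1+t)^m$ cubes. For $Q=\phi_y([0,1]^m)$, let $\|f\|_Q^\C$ be the supremum of the holomorphic extension of $f\circ\phi_y$ over the complex ball $\{|u|\le4m\}$. By Cauchy's estimates it controls all the derivatives on $[0,1]^m$.

\begin{lemma}[Decomposition]\label{lem:dec}
One can write $\psi=\sum_{a\in\cQ}\psi_a$, where the $\psi_a$ are independent Gaussian polynomial maps and, for every $p\ge1$,
\[\big\|\,\|\psi_a\|^\C_Q\big\|_{L^p}\le C_p\,e^{-c\rho(a,Q)^2}.\]
\end{lemma}
\begin{proof}
Let $dz$ be the uniform probability measure on the unit sphere of $\C^{m+1}$. Put $n_d=\binom{d+m}m$ and $H(x,z)=\frac12\big((x\cdot z)^d+(x\cdot\bar z)^d\big)$, a polynomial in $x$ with real coefficients. Since
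\[\int(x\cdot z)^d(x'\cdot\bar z)^d\,dz=\frac{(x\cdot x')^d}{n_d},\qquad\int(x\cdot z)^d(x'\cdot z)^d\,dz=0,\]
we can realize $\psi(x)$ as $\sqrt{2n_d}\int H(x,z)\,\mathcal W(dz)$, with $\mathcal W$ an $\R^k$-valued white noise. Assign each $z$ to a cube $a$ that minimizes $\rho(z,a)$. Let $\psi_a$ be the integral over the set $\Omega_a$ of points assigned to $a$.

Let $x=\phi_y(u)$ with $u$ complex and $|u|\le5m$. Then $x\cdot x=1$ and $|\operatorname{Im}x|\le C\e$, so $|x|^d\le C$. Also $\rho(x,Q)\le C$. Since $\cos t\le e^{-t^2/2}$ on $[0,\frac\pi2]$, we get
\begin{equation}\label{eq:kernel}
|H(x,z)|\le Ce^{-\rho(z,Q)^2/4}.
\end{equation}
On $\Omega_a$ we have $\rho(z,Q)\ge\rho(a,Q)/2$, and the set $\{\rho(\cdot,Q)\le t\}$ has measure at most $t^{2m}d^{-m}$. Therefore
\[\E|\psi_a(x)|^2\le Ce^{-\rho(a,Q)^2/16}\,n_d\int e^{-\rho(z,Q)^2/4}\,dz\le Ce^{-\rho(a,Q)^2/16}.\]
Gaussian moment bounds and the mean value inequality complete the proof.
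\end{proof}

Call a random map $f$ \emph{regular} on $Q$ if $\|f\|^\C_Q$ has bounded moments of every order, and the vector of derivatives of $f\circ\phi_y$ of order at most $r+1$ has a bounded density at each $u\in[0,1]^m$. The bounds are meant to be uniform in $d$, $Q$ and $u$. The map $\psi$ is regular, by Lemma \ref{lem:dec} and the convergence of the covariances. So are the fields $X_y$ when read in a rescaled chart.

\begin{lemma}[Local estimates]\label{lem:local}
If $f$ is regular on $Q$, then for all $\eta>0$, $0<\vartheta<1$ and $p\ge1$,
\[\P\{\tau_Q(f)\le\eta\}\le C_\vartheta\,\eta^\vartheta,\qquad\|\beta_Q(f)\|_{L^p}\le C_p.\]
Consequently, every random variable $\Delta\ge0$ satisfies
\begin{equation}\label{eq:compare}
\P\{\Delta\ge\tau_Q(f)\}\le C(\E\Delta)^{1/4}.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $\tau_Q(f)\le\eta<1$ and $\|f\|_Q^\C\le K$, where $K\ge1$. Then, for $u$ in a subset of $[0,1]^m$ of measure at least $c\eta^m$, the $(r+1)$-jet at $u$ has norm at most $CK$ and lies within $CK\eta$ of $\Sigma_{y,\e}$. By the density bound, \eqref{eq:codim} and (S2), the expected measure of the set of such $u$ is at most $CK^C\eta^{m+1}$. Thus
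\[\P\{\tau_Q(f)\le\eta\}\le CK^C\eta+C_pK^{-p}\]
for every $p$. The first bound follows by taking for $K$ a small negative power of $\eta$.

The Taylor polynomial of $f\circ\phi_y$ of degree $\nu$ is within $C2^{-\nu}\|f\|_Q^\C$ of $f$ in the norm $\|\cdot\|_Q$. By Lemma \ref{lem:isotopy} and (S1),
\[\beta_Q(f)\le C\log^m\big(2+\|f\|^\C_Q/\tau_Q(f)\big),\]
which has bounded moments. Finally, $\P\{\Delta\ge\tau_Q\}\le C\eta^{1/2}+\E\Delta/\eta$, and we take $\eta=(\E\Delta)^{1/2}$.
\end{proof}

Let $B=[-R,R]^m$, with $R$ a positive integer, and let $\|\cdot\|_B$ be the $\mathcal C^{r+1}$ norm on $B$. We call a smooth map $f$ \emph{stable at $y$} if the type of $(j^rg)^{-1}(W_{y',\e})\cap B$ is the same for all $g$ with $\|g-f\|_B$ small, all large $d$, and all vertices $y'$ of the subdivision close to $y$.

\begin{lemma}[Limit of the local type]\label{lem:stable}
For almost every $y\in Y$, the field $X_y$ is almost surely stable at $y$. For almost every $y$ and any vertices $y_d\to y$, the type of $Z_d$ on $\phi_{y_d}(B)$ converges in law. If the parity of $d$ is fixed, the types on $\phi_{y_d}(B)$ and $-\phi_{y_d}(B)$ converge jointly.
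\end{lemma}
\begin{proof}
Let $\tau(g;y,\e)$ be the minimum, over the unit cubes of $B$, of the quantity $\tau$ defined with the parameters $(y,\e)$. For $\nu\in\mathbb N$ and rational $\eta>0$, assign to $(p,y,\e)$, with $p\in\cP_\nu$, the type of $(j^rp)^{-1}(W_{y,\e})\cap B$ and the truth value of $\tau(p;y,\e)>\eta$. By Hardt's theorem this is a semialgebraic function with finitely many values. By Lemma \ref{lem:generic}(1) and Fubini's theorem, almost every $y$ has the following property: for all $\nu,\eta$ and almost every $p$, this function is constant near $(p,y,0^+)$.

Fix such a $y$, vertices $y_d\to y$, and $\eta$. Let $p$ be the Taylor polynomial of $X_y$ of a degree $\nu$ so large that $\P\{\|X_y-p\|_B\ge\eta\}\le\eta$. It has a density on $\cP_\nu$. By Lemma \ref{lem:local} applied to $X_y$, the event
\[\{\|X_y-p\|_B<\eta<\tau(p;y_d,\e)\}\]
has probability at least $1-C\eta^{1/2}$ for every large $d$. Its indicator is almost surely eventually constant. So, with probability at least $1-C\eta^{1/2}$, we have $\|X_y-p\|_B<\eta<\tau(p;y',\e)$ for all $(y',\e)$ near $(y,0)$, and the type of $p$ is constant there. On this event $X_y$ is stable, by Lemma \ref{lem:isotopy}. Now let $\eta\to0$.

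The remaining claims follow from \eqref{eq:conv} and Skorokhod's representation. For the last one, note that in the opposite chart the field is $(-1)^d\psi\circ\phi_{y_d}$, and that $-X_y$ has the law of $X_y$.
\end{proof}

For a function $F$ of the variables $\psi_a$, let $D_aF=F-\E_aF$, where $\E_a$ integrates out $\psi_a$. If the variables are revealed in a fixed order, the martingale differences of $F$ are conditional expectations of the $D_aF$. Orthogonality and Burkholder's inequality give the Efron--Stein bounds
\begin{equation}\label{eq:ES}
\begin{gathered}
|\Cov(F,G)|\le\sum_a\|D_aF\|_{L^2}\|D_aG\|_{L^2},\qquad
\|F-\E F\|_{L^p}^2\le C_p\sum_a\|D_aF\|_{L^p}^2\quad(p\ge2),\\
\big\|F-\E[F\mid\psi_a,\,a\in\Lambda]\big\|_{L^2}^2\le\sum_{a\notin\Lambda}\|D_aF\|_{L^2}^2\qquad(\Lambda\subseteq\cQ).
\end{gathered}
\end{equation}

\begin{lemma}[Influences]\label{lem:infl}
Let $F=F(\psi)$, where $F$ is tame on a union $A$ of $n$ cubes. For every $p\ge2$,
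\[\|D_aF\|_{L^p}\le C_p\sum_{Q\subseteq A}e^{-c_p\rho(a,Q)^2}\le C_p',\qquad\|F-\E F\|_{L^p}\le C_p'\sqrt n.\]
\end{lemma}
\begin{proof}
Let $\psi'$ be obtained from $\psi$ by resampling $\psi_a$. By Lemma \ref{lem:dec} and \eqref{eq:compare}, we have $\P\{Q\in\cD(\psi,\psi')\}\le Ce^{-c\rho(a,Q)^2}$. Since $\|D_aF\|_{L^p}\le\|F(\psi)-F(\psi')\|_{L^p}$, the first bound follows from tameness, the Cauchy--Schwarz inequality and Lemma \ref{lem:local}. It gives $\sum_a\|D_aF\|^2_{L^p}\le Cn$, and we conclude by \eqref{eq:ES}.
\end{proof}

\subsection{The range of the square-root law}\label{sec:range}

\begin{proof}[Proof of Theorem \ref{thm:range}]
1. \emph{The limit.} Fix $R$. Tile each facet by boxes of side $2R\e$ made of cubes, except for $O(R\e N)$ cubes near its boundary. By Lemmas \ref{lem:MV}(3) and \ref{lem:local}, the sum of the expectations of $b_i$ over the boxes differs from $\E b_i(Z_d)$ by at most $CN(R^{-1}+R\e)$. By Lemma \ref{lem:stable} and the moment bounds, for almost every $y$ the expectation on the box containing $y$ converges to a number $\mu_i^R(y)$. Dominated convergence gives
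\begin{equation}\label{eq:mu}
\limsup_{d\to\infty}\Big|d^{-\frac m2}\E b_i(Z_d)-(2R)^{-m}\sum_Y\int_Y\mu^R_i(y)\,dy\Big|\le\frac CR.
\end{equation}
As $R$ is arbitrary, the limit $c_i(W)$ exists and is finite.

2. \emph{The visible case.} Take $y_0$, $f_1$ and $B$ from Lemma \ref{lem:barrier}. By \eqref{eq:conv} and the full support of $X_{y_0}$, the map $\psi\circ\phi_y$ is as close to $f_1$ as that lemma requires with probability at least $c$, for all $y$ near $y_0$ and all large $d$. On this event $Z_d$ or its complement has a component inside $\phi_y(B)$. There are $cN$ disjoint boxes of this form, so
\[\E b_0(Z_d)+\E b_0(S^m\setminus Z_d)\ge cN.\]
If $W$ has empty interior, the first term alone is at least $cN$. We conclude by Alexander duality,\footnote{It applies to every semialgebraic set. In a compatible triangulation, the set and its complement deformation retract onto complementary full subcomplexes of the barycentric subdivision.} which gives
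\begin{equation}\label{eq:alex}
|b_{m-1}(Z_d)-b_0(S^m\setminus Z_d)|\le1.
\end{equation}

3. \emph{The invisible case.} Call a cube \emph{mixed} if $j^r\psi$ meets $\de W$ over it, and let $A$ be the union of the other cubes. Then $Z_d\cap A$ is a union of components of $A$. Applying Lemma \ref{lem:MV}(2) to $Z_d$ and to the whole sphere, we obtain
\begin{equation}\label{eq:mixed}
b(Z_d)\le2+C\sum_{Q\text{ mixed}}\beta_Q(\psi).
\end{equation}
In a facet $Y$, let $Y_0$ be the union of $\de Y$ and the closure of $\{y:\operatorname{codim}\Gamma_y\le m\}$. This is a nowhere dense semialgebraic set. The part $\Gamma'$ of $\Gamma$ over $Y\setminus Y_0$ has codimension at least $m+1$ in $Y\times E$. By compactness, for every $t\in(0,1)$ there is a largest $e(t)\in(0,1]$ such that, for $\e<e(t)$,
\[(y,p)\in\de W,\quad\dist(y,Y_0)\ge t,\quad|\delta_\e p|\le1/t\quad\Longrightarrow\quad\dist\big((y,\delta_\e p),\Gamma'\big)\le t.\]
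The function $e$ is semialgebraic, so $e(t)>t^n$ for small $t$ and some $n\ge2$. Put $t=\e^{1/n}$ and $K=t^{-\gamma}$, with $\gamma>0$ small.

Suppose that $Q$ is mixed, lies at distance at least $t$ from $Y_0$, and satisfies $\|\psi\|^\C_Q\le K$. Then, for $y$ in a subset of this cube of measure at least $c(\e t)^m$, the point $(y,\delta_\e t_y(\psi\circ\phi))$ has norm at most $CK$ and lies within $CKt$ of $\Gamma'$. By the density bound and (S2), the set of all such $y\in Y$ has expected measure at most $CK^Ct^{m+1}$. At most $CNt$ cubes lie within distance $t$ of $Y_0$. So the expected number of mixed cubes is at most
\[CN\big(t+K^Ct+C_pK^{-p}\big)\le CNt^{1/2},\]
if $\gamma$ is small and $p$ is large. By \eqref{eq:mixed} and the Cauchy--Schwarz inequality, $\E b(Z_d)\le2+CNt^{1/4}$.
\end{proof}

\subsection{The error term for intrinsic singularities}\label{sec:error}

\begin{proof}[Proof of Theorem \ref{thm:error}]
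Let $W=Y\times V$ in every chart. The set $V$ is invariant under dilations, so $\Gamma_y=\de V$. If $V$ and $E\setminus V$ both have interior points, then $\de V$ separates $E$ and has codimension one. Otherwise $\de V$ is the closure of the one with empty interior. This proves the criterion.

Let $X$ be the stationary Bargmann--Fock field, with covariance $e^{-|u-v|^2/2}$, and let $Z(X)=\{u:t_uX\in V\}$. Put $R=\lfloor d^{1/3}\rfloor$. Tile each facet exactly by boxes whose sides are between $R$ and $2R$ cubes long, and let $B\subset S^m$ be one of them. In orthonormal coordinates in which $(1,0,\dots,0)\in B$, consider the chart
\[o(u)=\big(\sqrt{1-|u|^2/d},\ u/\sqrt d\big),\]
and put $\Omega=o^{-1}(B)\subseteq\{|u|\le CR\}$.

1. \emph{The flat estimate.} Let $v(t)=\E b_i(Z(X)\cap[0,t]^m)$. By Remark \ref{rem:flat}, stationarity and Lemma \ref{lem:MV}(3), we have $|v(2t)-2^mv(t)|\le Ct^{m-1}$ for integers $t\ge1$. Hence there is $\gamma_i$ such that $v(t)=\gamma_it^m+O(t^{m-1})$ when $t$ is a power of two.

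The set $\Omega$ is the image of a box under a semialgebraic diffeomorphism with bounded Lipschitz constant, and it varies in a fixed semialgebraic family. By stationarity we may translate it so that its faces are transverse to those of the unit lattice. Then Remark \ref{rem:flat} applies to $\Omega\times V$, with a product stratification. Consider the maximal dyadic cubes of side at least one contained in $\Omega$. There are $O((R/t)^{m-1})$ of side $t$, and what they leave out is covered by $O(R^{m-1})$ unit cubes. Lemma \ref{lem:MV}(3) gives
\begin{equation}\label{eq:flat}
\E b_i(Z(X)\cap\Omega)=\gamma_i\vol(\Omega)+O(R^{m-1}\log R).
\end{equation}

2. \emph{A coupling.} Write $(d)_j=d(d-1)\cdots(d-j+1)$. With the same independent standard Gaussian vectors $\xi_\alpha$, $\alpha\in\mathbb N^m$, we can realize
\[\psi(o(u))=\sum_{|\alpha|\le d}\Big(\frac{(d)_{|\alpha|}}{d^{|\alpha|}}\Big(1-\frac{|u|^2}d\Big)^{d-|\alpha|}\Big)^{1/2}\frac{\xi_\alpha u^\alpha}{\sqrt{\alpha!}},\qquad X(u)=e^{-|u|^2/2}\sum_\alpha\frac{\xi_\alpha u^\alpha}{\sqrt{\alpha!}}.\]
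Put $s=|u|^2/d$. Since $\sum_{|\alpha|=j}u^{2\alpha}/\alpha!=|u|^{2j}/j!$, we have
\[\E|\psi(o(u))-X(u)|^2=k\sum_j\Big(\sqrt{\pi_j}-\sqrt{\pi'_j}\Big)^2\le k\sum_j\pi_j\log\frac{\pi_j}{\pi_j'},\]
where $\pi$ is the binomial law with parameters $(d,s)$ and $\pi'$ is the Poisson law with mean $ds$. If $J$ has law $\pi$, the last sum equals
\[d\big(s+(1-s)\log(1-s)\big)+\E\sum_{0\le j<J}\log(1-j/d).\]
Expand the logarithms, and use $\sum_{j<J}j^l\ge(J)_{l+1}/(l+1)$ and $\E(J)_{l+1}=(d)_{l+1}s^{l+1}$. The expression is then at most
\[\sum_{l\ge1}\frac{s^{l+1}}{l(l+1)}\Big(d-\frac{(d)_{l+1}}{d^l}\Big)\le\frac12\sum_{l\ge1}s^{l+1}.\]
So, with $\tilde X=X\circ o^{-1}$ and $\lambda=R^2/d$, we have $\|\psi(x)-\tilde X(x)\|_{L^2}\le C\lambda$ for all $x\in B$.

3. \emph{Comparison.} On each cube $Q=\phi_y([0,1]^m)\subseteq B$ the map $\tilde X$ is regular. Indeed $X$ is stationary, and $o^{-1}\circ\phi_y$ is holomorphic on $\{|u|\le4m\}$, with differential and inverse differential bounded. Fix $\vartheta<1$. For $n$ large we have the interpolation inequality $\|g\|_{\mathcal C^{r+1}}\le C\|g\|_{L^2}^\vartheta\|g\|_{\mathcal C^n}^{1-\vartheta}$ on the unit cube. With Gaussian moment bounds, it shows that $\|\psi-\tilde X\|_Q$ is $O(\lambda^\vartheta)$ in every $L^p$. Comparing both $\|\psi-\tilde X\|_Q$ and $\tau_Q(\psi)$ with $\lambda^{\vartheta^2}$, we get $\P\{Q\in\cD(\psi,\tilde X)\}\le C\lambda^{\vartheta^3}$.

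Since $W$ is intrinsic, $Z(\tilde X)\cap B=o(Z(X)\cap\Omega)$. By Lemma \ref{lem:tame} and H\"older's inequality,
\[|\E b_i(Z_d\cap B)-\E b_i(Z(X)\cap\Omega)|\le CR^m\lambda^{\vartheta^4}.\]
Also $\vol(\Omega)=d^{m/2}\vol(B)(1+O(\lambda))$. Summing over the boxes, with \eqref{eq:flat} and Lemma \ref{lem:MV}(3), we find
\[\E b_i(Z_d)=d^{\frac m2}\Big(\gamma_i\vol(S^m)+O\Big(\frac{\log R}R+\lambda^{\vartheta^4}\Big)\Big).\]
Both $1/R$ and $\lambda$ have order $d^{-1/3}$, and $\vartheta<1$ is arbitrary.
\end{proof}

\subsection{The order of the fluctuations}\label{sec:fluct}

\begin{proof}[Proof of Theorem \ref{thm:fluct}]
Let $F(f)=b_I(Z(f))$. The upper bound follows from Lemmas \ref{lem:tame} and \ref{lem:infl}. Assume that $c_I(W)>0$. By interpolation between $L^1$ and $L^4$, it is enough to show that $\Var F\ge cN$. We construct $cN$ localized test variables, each positively correlated with $F$.

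1. \emph{Two local models.} Let $B=[-R,R]^m$ and $B'=[-R-1,R+1]^m$. On a box of this size, the expected total Betti number of the part of $Z_d$ in the boundary is $O(R^{m-1})$. By \eqref{eq:mu}, if $R$ is large, the limit of the expectation of
\begin{equation}\label{eq:excess}
b_I(Z_B)-b(Z_{\de B})
\end{equation}
exceeds $12$ for $y$ in a subset of positive measure of some facet. Choose an interior point $y_0$ of the facet in this subset. We also require that Lemma \ref{lem:stable} hold at $y_0$, and that $\Gamma_{y_0}$ and its analogue $\Gamma^{\rm op}_{y_0}$ in the opposite chart be nowhere dense. Let $f_1$ be a stable sample of $X_{y_0}$ for which \eqref{eq:excess} is at least $12$. Take $f_0$ from Lemma \ref{lem:trivial} on $B'$, starting from $p\notin\Gamma_{y_0}\cup\Gamma^{\rm op}_{y_0}\cup(-\Gamma^{\rm op}_{y_0})$.

There are then $\eta_0,p_0>0$ such that, for $d$ large and vertices $y$ near $y_0$, the following hold for every homogeneous polynomial map $f$ of degree $d$.
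\begin{enumerate}
\item[(a)] If $\|f\circ\phi_y-f_0\|_{B'}\le2\eta_0$, each of the two boxes $\pm\phi_y(B')$ is contained in $Z(f)$ or disjoint from it.
\item[(b)] If $\|f\circ\phi_y-f_1\|_B\le3\eta_0$, then \eqref{eq:excess} is at least $12$ for $Z(f)$ on $\phi_y(B)$.
\item[(c)] $\P\{\|\psi\circ\phi_y-f_0\|_{B'}\le\eta_0\}\ge2p_0$.
\end{enumerate}
Let $A$ be the union of the cubes not contained in $\pm\phi_y(B')$. Put $\rho_Q=\rho(Q,\phi(y))$ and $\eta_Q=\eta(1+\rho_Q)^{-2m-2}$. By Lemma \ref{lem:local} we can fix $\eta>0$ so that $\sum_Q\P\{\tau_Q(\psi)\le2\eta_Q\}\le p_0$.

2. \emph{A shift from one model to the other.} Let $h_0$ be a smooth map supported in the interior of $B'$ and equal to $f_1-f_0$ near $B$. The translates of a Gaussian span a dense subspace of the Schwartz space, because its Fourier transform has no zeros. Choose a finite sum $h_*(u)=\sum_jw_je^{-q_{y_0}(u-v_j)/2}$, with $w_j\in\R^k$, very close to $h_0$ in that space. The required accuracy depends only on $\eta_0$ and $\eta$. Put
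\[h(x)=\sum_jw_j\,\big(x\cdot\phi_y(v_j)\big)^d.\]
By \eqref{eq:kernel} we have $\|h\|_Q^\C\le Ce^{-c\rho_Q^2}$, so $\psi+h$ is regular. Let $C_1$ be the constant of Lemma \ref{lem:tame}. By Lemma \ref{lem:local} we can fix $T$ so large that
\[\mathcal E=C_1\sum_{\rho_Q>T,\ Q\in\cD(\psi,\psi+h)}\big(\beta_Q(\psi)+\beta_Q(\psi+h)\big)\]
has mean at most $p_0$, and that $\rho_Q\le T$ for all cubes that touch $\pm\phi_y(B')$. Now $h\circ\phi_y\to h_*$ in $\mathcal C^\infty$ as $y\to y_0$ and $d\to\infty$. So, for $y$ in a fixed neighborhood $U$ of $y_0$ and $d$ large,
\[\|h\circ\phi_y-(f_1-f_0)\|_B\le\eta_0,\qquad\|h\|_Q\le\eta_Q\quad\text{for all }Q\subseteq A\text{ with }\rho_Q\le T.\]
Let $\zeta:[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\[\omega(f)=\zeta\Big(\frac{\|f\circ\phi_y-f_0\|_{B'}}{\eta_0}\Big)\prod_{Q\subseteq A,\ \rho_Q\le T}\Big(1-\zeta\Big(\frac{\tau_Q(f)}{\eta_Q}\Big)\Big).\]
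By (c) and the choice of $\eta$, we have $\E\omega(\psi)\ge p_0$.

Suppose that $\omega(\psi)>0$. Then (a) applies to $\psi$ and (b) applies to $\psi+h$. Moreover, no cube $Q\subseteq A$ with $\rho_Q\le T$ lies in $\cD(\psi,\psi+h)$. In particular, for both maps, the part of the singularity in the boundaries of the two boxes has total Betti number at most $4$. Lemma \ref{lem:MV}(1) gives
\[F(\psi)\le b_I(Z(\psi)_A)+2+4,\qquad F(\psi+h)\ge b_I(Z(\psi+h)_A)+12-4.\]
By Lemma \ref{lem:tame}, $F(\psi+h)-F(\psi)\ge2-\mathcal E$. Therefore
\begin{equation}\label{eq:gain}
\E\big[\omega(\psi)\big(F(\psi+h)-F(\psi)\big)\big]\ge p_0.
\end{equation}

3. \emph{The test variables.} The Gaussian variable $\xi=\sum_jw_j\cdot\psi(\phi_y(v_j))$ has bounded variance and satisfies $\E[\xi\psi(x)]=h(x)$. Put
\[G_y=\omega(\psi-h)\,e^{\xi-\frac12\E\xi^2}-\omega(\psi).\]
By the Cameron--Martin formula, $\E G_y=0$, and $\E[FG_y]$ is the left-hand side of \eqref{eq:gain}. Both $\omega$ and $\xi$ are uniformly Lipschitz with respect to the norms $\|\cdot\|_Q$ of the cubes at bounded distance from $\phi(y)$. Lemma \ref{lem:dec} thus gives $\|D_aG_y\|_{L^2}\le Ce^{-c\rho(a,\phi(y))^2}$.

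Let $G=\sum_yG_y$, summed over the vertices in $U$, of which there are at least $cN$. Then $\|D_aG\|_{L^2}\le C$, so $\Var G\le CN$ by \eqref{eq:ES}. On the other hand $\Cov(F,G)\ge cN$. The Cauchy--Schwarz inequality yields $\Var F\ge cN$.
\end{proof}

\subsection{Large components and the central limit theorem}\label{sec:clt}
A local change of $\psi$ may alter the number of components in a way that depends on very distant parts of $Z_d$. The next result controls the effect of this on the variance, and it needs no information on the geometry of the large components.

\begin{prop}\label{prop:large}
Let $w$ be a function of the homeomorphism type, with $|w|\le1$, and let $s$ be a power of two. Put $H_s=\sum_{|K|\ge s}w(K)$, where $K$ runs over the components of $Z_d$, or over those of its complement. For every $\kappa>0$,
\[\Var H_s\le C_\kappa\,N\,s^{-\frac12+\kappa}.\]
\end{prop}
\begin{proof}
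We treat $Z=Z_d$; the complement is handled in the same way. For a cube $Q$, let
\[g_Q^s=\sum_{K\cap Q\ne\emptyset,\ s\le|K|<2s}\frac{w(K)}{|K|}.\]
Then $|g^s_Q|\le\beta_Q(\psi)/s$, and $H_s=\sum_{j\ge0}\sum_Qg_Q^{2^js}$. By Lemmas \ref{lem:tame} and \ref{lem:infl}, $\|D_aH_s\|_{L^p}\le C_p$, uniformly in $s$ and $a$. Expanding $\Var H_s=\Cov(H_s,H_s)$, we see that it suffices to prove
\begin{equation}\label{eq:cov}
|\Cov(g^s_Q,H)|\le C_\kappa\,s^{-\frac12+(m+3)\kappa}\qquad(0<\kappa<1)
\end{equation}
for all $s$ and $Q$, and for every $H$ with $\|D_aH\|_{L^p}\le C_p$ for all $a$ and $p$. Write $g=g_Q^s$.

1. \emph{The exploration.} For a union of cubes $A$, let $\psi^A$ be the sum of the $\psi_a$ with $a$ within distance $s^\kappa$ of a cube of $A$. Start from $A=Q$ and repeat the following step. Read the variables that make up $\psi^A$. Look for a cube not in $A$ that is met by a component $K$ of $Z(\psi^A)_A$ with $K\cap Q\ne\emptyset$ and $|K|<2s$. Add to $A$ the first such cube in a fixed order. Stop when there is no such cube, or when $\lceil2s^{1+\kappa}\rceil$ cubes have been added.

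For the final $A$, define $\tilde g$ by the same formula as $g$, using the components of $Z(\psi^A)_A$ with support in $A$, and truncate it so that $|\tilde g|\le s^{\kappa-1}$. In all, we read at most $n=Cs^{1+(m+1)\kappa}$ variables. Their indices, and all the cubes involved, lie in the ball $\Lambda$ of radius $C_0s^2$ around $Q$, for a large constant $C_0$.

Let $\mathcal G$ be the event that $\beta_Q(\psi)\le s^\kappa$ and
\[\sum_{\rho(a,Q')>s^\kappa}\|\psi_a\|_{Q'}<\tau_{Q'}(\psi)\qquad\text{for all }Q'\in\Lambda.\]
By Lemmas \ref{lem:dec} and \ref{lem:local}, $\P(\mathcal G^c)\le C_ps^{-p}$ for every $p$. We claim that $\tilde g=g$ on $\mathcal G$.

On $\mathcal G$, the sets $Z(\psi^A)_A$ and $Z_A$ have the same type at every stage, by Lemma \ref{lem:isotopy}. So the exploration runs as if it used $Z_A$. Charge each added cube to a component $K_0$ of $Z_Q$ contained in the component $K$ that caused the addition. The component of $Z_A$ containing $K_0$ grows with $A$. At the last charge it meets all the cubes charged to $K_0$, so there are fewer than $2s$ of them. Thus fewer than $2s\beta_Q$ cubes are added, and the exploration stops because no cube is left to add. At that point each component of $Z_A$ that meets $Q$ and has $|K|<2s$ has its support in $A$. These are therefore exactly the components of $Z$ that meet $Q$ and have $|K|<2s$. The truncation has no effect on $\mathcal G$, and the claim follows.

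2. \emph{Replacing $g$ by $\tilde g$.} By the claim, $\|g-\tilde g\|_{L^2}\le C_ps^{-p}$ for every $p$. The functional $g$ is tame on the ball of radius $Cs$ around $Q$, and $D_a\tilde g=0$ for $a\notin\Lambda$. By \eqref{eq:ES} and Lemma \ref{lem:infl},
\[|\Cov(g-\tilde g,H)|\le C\,\#\Lambda\,\|g-\tilde g\|_{L^2}+C\sum_{a\notin\Lambda}\|D_ag\|_{L^2}\le\frac Cs.\]

3. \emph{The martingale.} Read the variables one at a time, in the order $a_1,a_2,\dots$ of the exploration. Let $\mathcal F_t$ be the information available after $t$ readings, constant once the exploration has ended, and put $M_t=\E[H\mid\mathcal F_t]$. The index $a_t$ is $\mathcal F_{t-1}$-measurable. Given $\mathcal F_{t-1}$, the unread variables are independent and have their original laws. So on the event $\{a_t=a\}$ we have $M_t-M_{t-1}=\E[D_aH\mid\mathcal F_t]$. For $p$ large, this gives
\[\|M_t-M_{t-1}\|_{L^2}\le\Big\|\max_{a\in\Lambda}|D_aH|\Big\|_{L^2}\le C_p(\#\Lambda)^{1/p}\le Cs^\kappa.\]
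The increments are orthogonal, and $\tilde g$ is measurable with respect to the final $\sigma$-algebra. Hence
\[|\Cov(\tilde g,H)|\le s^{\kappa-1}\cdot C\sqrt n\,s^\kappa\le Cs^{-\frac12+(m+3)\kappa}.\]
Together with step 2, this proves \eqref{eq:cov}.
\end{proof}

We use the following form of Stein's method \cite[Theorem 3.6]{Ross}. Suppose that centered variables $U_j$ admit a dependency graph of degree at most $D$, and let $v^2=\Var\sum U_j$. Then the Wasserstein distance from $v^{-1}\sum U_j$ to $N(0,1)$ is at most
\begin{equation}\label{eq:stein}
C_D\Big(v^{-3}\sum\E|U_j|^3+v^{-2}\big(\sum\E U_j^4\big)^{1/2}\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Bounded errors do not affect the statement. By \eqref{eq:alex} and $b_m\le1$, we may therefore assume that $F_d=\lambda\chi(Z)+\sum_Kw(K)$, where $Z=Z_d$. Here $K$ runs over the components of $Z$ and of its complement, and on each of these two families $w$ is a bounded function of the homeomorphism type. For $s$ a power of two, write $F_d=H_s+\sum_Qg_Q$, where $H_s$ collects the components with $|K|\ge s$ and
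\[g_Q=\lambda\sum_{\sigma\subseteq Q}\frac{\chi(Z_\sigma,Z_{\de\sigma})}{\#\{Q'\in\cQ:\sigma\subseteq Q'\}}+\sum_{K\cap Q\ne\emptyset,\ |K|<s}\frac{w(K)}{|K|}.\]
For any $\mathcal A\subseteq\cQ$, the sum $\sum_{Q\in\mathcal A}g_Q$ is tame on the $Cs$-neighborhood of $\mathcal A$, with a constant independent of $s$ and $\mathcal A$. This follows from Lemma \ref{lem:isotopy} for the first term and from Lemma \ref{lem:tame} for the second.

1. \emph{Convergence of the variance.} Fix $s$. By \eqref{eq:ES} and Lemma \ref{lem:infl},
\[|\Cov(g_Q,g_{Q'})|\le C_se^{-c\rho(Q,Q')^2}.\]
Let $Q$ be the cube containing a given interior point $y$ of a facet, and let $Q'$ be at a fixed lattice offset from $Q$ or from $-Q$. Then $g_Q$ and $g_{Q'}$ are functions of the types of $Z$ on two antipodal boxes made of a fixed number of cubes. By Lemmas \ref{lem:stable} and \ref{lem:local}, their covariance converges for almost every $y$. By dominated convergence, $d^{-m/2}\Var\sum_Qg_Q$ has a limit. By Proposition \ref{prop:large}, $d^{-m/2}\Var H_s\to0$ as $s\to\infty$, uniformly in $d$. Hence $d^{-m/2}\Var F_d$ converges to some $\sigma^2$. If $\sigma=0$ there is nothing more to prove, so assume that $\sigma>0$.

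2. \emph{Normal approximation.} Now take $s=\Theta(d^{1/3})$ and put $M=Ns^{-m}=\Theta(d^{m/6})$. Choose a maximal $s$-separated subset of $\cQ$ for $\rho$, and assign each cube to a nearest point of it. This splits $\cQ$ into $O(M)$ groups $\mathcal A_j$ of diameter at most $2s$. Any ball of radius $O(s)$ meets a bounded number of groups. Let $V_j=\sum_{Q\in\mathcal A_j}(g_Q-\E g_Q)$. Let $U_j$ be its conditional expectation given the $\psi_a$ with $a$ within distance $C_0s$ of $\mathcal A_j$. For $C_0$ large, Lemma \ref{lem:infl} and \eqref{eq:ES} give
\[\|U_j\|_{L^4}\le\|V_j\|_{L^4}\le Cs^{m/2},\qquad\|U_j-V_j\|_{L^2}\le Ce^{-cs^2}.\]
With Proposition \ref{prop:large}, for $\kappa$ small, we obtain
\[\Big\|F_d-\E F_d-\sum_jU_j\Big\|_{L^2}\le C\sqrt N\,s^{-\frac14+\kappa}\le C\sqrt N\,d^{-\frac1{13}}.\]
In particular $\Var\sum U_j=\Theta(N)=\Theta(Ms^m)$, and the standardized versions of $F_d$ and $\sum U_j$ differ by $O(d^{-1/13})$ in $L^2$. The $U_j$ have a dependency graph of bounded degree. So \eqref{eq:stein} is at most $CM^{-1/2}\le Cd^{-1/12}$, which completes the proof.
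\end{proof}

\section*{Appendix 1: Examples}

\begin{example}[Metric conditions]
Let $r=k=1$ and $W=\{\|\nabla f\|\le1\}$, which is not intrinsic. Here $\Gamma_y$ is the line of constant polynomials, of codimension $m$. So the total Betti number of $\{\|\nabla\psi\|\le1\}$ has mean and variance of order $d^{m/2}$. For the closed set $W=\{f=0,\ \|\nabla f\|\le1\}$, which has codimension one, $\Gamma_y=\{0\}$ has codimension $m+1$, and \eqref{eq:LS} fails.
\end{example}

\begin{example}[Intermediate exponents]\label{ex:exponents}
Let $k=m+1$, let $p,q$ be positive integers with $p/q<m$, and take
\[W=\big\{f_1=\dots=f_m=0,\ \ |f_{m+1}|^q\,\|\nabla f_{m+1}\|^p\le1\big\}.\]
The first $m$ equations have $2d^{m/2}$ solutions on average \cite{ShSm}. At each solution, $\psi_{m+1}$ and $d^{-1/2}\nabla\psi_{m+1}$ are independent and standard Gaussian. Hence $\E b(Z_d)=\Theta(d^{(m-p/q)/2})$. No uniform choice of $\delta$ is possible in Theorem \ref{thm:range}.
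\end{example}

\begin{example}[A vanishing constant]
Individual constants $c_i(W)$ can vanish even when $W$ is closed and intrinsic and $i\le m-\operatorname{codim}W$. Let $m=2$, $k=3$ and
\[W=\{f_1=0,\ \det(df_1,df_2)\det(df_1,df_3)\ge0\},\]
which has codimension one. On each circle of $\{\psi_1=0\}$, the inequality says that the derivatives of $\psi_2$ and $\psi_3$ along the circle have nonnegative product. Almost surely this product changes sign at the maximum of $\psi_2$. So $Z_d$ is a union of arcs and $b_1(Z_d)=0$. Thus the lower bound stated for each index in \cite[Section 3.3]{LS} needs a further assumption on $W$. The law \eqref{eq:LS} for the total Betti number is not affected.
\end{example}

\begin{example}[Links and folds]
The common zero set of two Kostlan polynomials on $S^3$ is a random link. The critical set of a Kostlan map $S^m\to\R^2$, with $m\ge2$, is a random curve made of folds and cusps. In both cases $W$ is intrinsic, of codimension between $1$ and $m$. So the number of components has mean $c\,d^{m/2}+O(d^{m/2-1/3+\kappa})$ with $c>0$, has variance $\Theta(d^{m/2})$, and is asymptotically normal.
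\end{example}

\end{document}
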